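\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\vk}{\Bbbk}
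\newcommand{\ve}{\varepsilon}
\newcommand{\kdots}{,\ldots ,}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\cross}{{\rm cr}}

\title[Evertse's theorem on rational monogenizations]
{A short proof of Evertse's theorem\\ on rational monogenizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To an algebraic number $\alpha$ of degree $n$ one attaches the order $\Zz_{\alpha}$ of all $\xi\in\Qq(\alpha)$ that multiply $\Zz+\Zz\alpha+\cdots+\Zz\alpha^{n-1}$ into itself. The rational monogenizations of an order $\OO$ are the $\GL_2(\Zz)$-orbits of solutions $\alpha$ of $\Zz_{\alpha}=\OO$. Evertse proved in 2023 that, with finitely many exceptions, the orders of a given quartic field have at most two rational monogenizations, and the orders of a given field of degree $\geq 5$ with $5$-transitive Galois group have at most one.

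We give a short proof of this theorem. A congruence for cross ratios bounds the discriminant of the order in terms of certain units, and one unit equation in each of the two cases confines these units to a finite set. The proof also works over rings of $S$-integers, and for $4$-transitive Galois groups.
\end{abstract}

\maketitle

\section{Introduction}\label{section1}

\textbf{Summary.} We give a new proof of the main theorem of Evertse's paper \cite{E23}, on the orders of a number field that have several rational monogenizations. Besides textbook algebra and algebraic number theory, we use only the finiteness theorem for linear unit equations. No result of \cite{E23} is assumed.
\vskip0.2cm

\textbf{Background and results.} Let $K$ be a number field of degree $n$, with ring of integers $\OO_K$ and normal closure $L$. The group $\Gal(L/\Qq)$ permutes the $n$ embeddings of $K$ in $L$. We call it \emph{$t$-transitive} if it is transitive on the ordered $t$-tuples of distinct embeddings. For $C=\big(\begin{smallmatrix}p&q\\ r&s\end{smallmatrix}\big)$ we put $C\xi:=(p\xi+q)/(r\xi+s)$. Two generators $\alpha,\beta$ of the field $K$ are \emph{$\GL_2(\Zz)$-equivalent} if $\beta=C\alpha$ for some $C\in\GL_2(\Zz)$.

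A \emph{monogenization} of an order $\OO$ is a solution $\alpha$ of $\Zz[\alpha]=\OO$, taken up to sign and translation by $\Zz$. The following two results come from work of B\'erczes, Evertse and Gy\H{o}ry \cite[Theorems 1.1 and 1.2]{BEG13}.

\begin{thmalpha}\label{thmA}
If $n\geq 3$, then all but finitely many orders of $K$ have at most two monogenizations.
\end{thmalpha}

\begin{thmalpha}\label{thmB}
If $n\geq 5$ and $\Gal(L/\Qq)$ is $4$-transitive, then for all but finitely many orders $\OO$ of $K$, any two solutions of $\Zz[\alpha]=\OO$ are $\GL_2(\Zz)$-equivalent.
\end{thmalpha}

The same paper shows that the conclusion of Theorem \ref{thmB} fails for certain quartic fields. It describes all but finitely many of the exceptions when the Galois group is $S_4$, and Akhtari and Shumaker \cite{AS26} have recently extended this description to every quartic field.

Now let $\alpha$ be any generator of $K$, integral or not, and put
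\[
\MM_{\alpha}:=\Zz+\Zz\alpha+\cdots+\Zz\alpha^{n-1},\qquad
\Zz_{\alpha}:=\{\xi\in K:\ \xi\MM_{\alpha}\subseteq\MM_{\alpha}\}.
\]
Then $\Zz_{\alpha}$ is an order of $K$, equal to $\Zz[\alpha]$ if $\alpha$ is integral. It is the invariant order of the primitive minimal polynomial of $\alpha$, as studied in \cite{BM72}, \cite{N89}, \cite{DDS05}, \cite{W11}. It depends only on the $\GL_2(\Zz)$-equivalence class of $\alpha$, and this class is called a \emph{rational monogenization} of $\Zz_{\alpha}$. By Birch and Merriman \cite{BM72}, each order has finitely many of these; for explicit bounds see \cite{BEG04}, \cite[Chap. 17]{EG17}, \cite{B22}. Our purpose is to prove the following result of Evertse \cite[Theorem 1.1]{E23}.

\begin{theorem}\label{thm1.1}
Let $K$ be a number field of degree $n$ with normal closure $L$.
\\[0.1cm]
(i) If $n=4$, then all but finitely many orders of $K$ have at most two rational monogenizations.
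\\[0.1cm]
(ii) If $n\geq 5$ and $\Gal(L/\Qq)$ is $5$-transitive, then all but finitely many orders of $K$ have at most one rational monogenization.
\end{theorem}

The proof in \cite{E23} is the only earlier one that we know of, and we keep its starting point: if $\Zz_{\alpha}=\Zz_{\beta}$, then the quotients $\ve_{ijkl}$ of corresponding cross ratios of the conjugates of $\beta$ and $\alpha$ are units. Evertse continues in two stages. First he confines $\alpha$ to finitely many $\GL_2(\Qq)$-orbits. For (i) he quotes a theorem of Evertse, Gy\H{o}ry, Stewart and Tijdeman \cite{EGST88}. For (ii) he quotes the classification \cite[Proposition 8.1]{BEG13} of the unit solutions of an equation in six unknowns, and examines six subcases. In the second and longer stage, he shows that each of these orbits contributes finitely many orders. This uses a theorem of Lang \cite{L60} and a series of estimates for transition matrices and for valuations of conjugates \cite[Sections 4 and 5]{E23}.

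Our proof differs in three respects.
\begin{itemize}
\item The second stage is replaced by the congruence \eqref{eq2.4}. It shows directly that the discriminant of the order divides the product of the non-zero numbers $\ve_{ijkl}-1$.
\item In (ii) we need no explicit equation, classification or subcases. Five of the $\ve_{ijkl}$ depend on only four parameters, so they satisfy a polynomial relation, and any such relation suffices.
\item In (i) a parity argument takes the place of the theorem from \cite{EGST88}.
\end{itemize}
Our one Diophantine tool, Lemma \ref{lem3.2}, is the theorem on which the results quoted from \cite{EGST88} and \cite{BEG13} are themselves based. It comes from the Subspace Theorem, so our proof, like Evertse's, is ineffective.

Section \ref{section2} contains the algebraic part of the argument and Section \ref{section3} the Diophantine part. They are combined in Section \ref{section4}. In Section \ref{section5} we pass to $S$-integers, and weaken the hypothesis in (ii) to that of Theorem \ref{thmB}.

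\section{Lemmas over valuation rings}\label{section2}

Let $K$ be any number field of degree $n\geq 4$, with embeddings $\xi\mapsto\xi^{(i)}$ $(i=1\kdots n)$ in its normal closure $L\subset\Qb$. The letters $\alpha,\beta,\gamma$ always denote generators of $K$. We identify $\xi\in K$ with $(\xi^{(1)}\kdots\xi^{(n)})$, so that $\Qb\otimes_{\Qq}K$ becomes the algebra $\Qb^n$ with coordinatewise operations.

Let $R$ be a valuation ring of $\Qb$, with maximal ideal $\fm$. Its residue field $R/\fm$ is algebraically closed, hence infinite. The intersection of all such $R$ is the ring of algebraic integers, so divisibility may be checked in each $R$ separately. For a $\Zz$-module $\MM\subset K$, we write $R\MM$ for its $R$-span in $\Qb^n$. As $R$ is torsion-free, it is flat over $\Zz$. Hence $R\MM=R\otimes_{\Zz}\MM$, and $\MM\mapsto R\MM$ commutes with finite intersections.

The first lemma says that $\Zz_{\alpha}$ becomes monogenic over $R$. This is a concrete form of the known fact that its spectrum is a closed subscheme of the projective line \cite{W11}; compare also \cite{DDS05}.

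\begin{lemma}\label{lem2.1}
There is $t\in R$ such that $\va=(a_1\kdots a_n)$, with $a_i:=(\alpha^{(i)}-t)^{-1}$, lies in $R^n$ and satisfies $R\Zz_{\alpha}=R[\va]$. This ring has $R$-basis $1,\va\kdots\va^{n-1}$.
\end{lemma}

\begin{proof}
Choose $t\in R$ incongruent modulo $\fm$ to each of the $\alpha^{(i)}$ that lie in $R$. Then no $\alpha^{(i)}-t$ lies in $\fm$, so $\va\in R^n$. The $a_i$ are distinct and $\va$ is a zero of $\prod_i(X-a_i)$, so $R[\va]$ has the stated basis. The module $R\MM_{\alpha}$ is spanned by $(\alpha-t)^j=\va^{-j}$ $(0\leq j<n)$. Thus it equals $\va^{1-n}R[\va]$. By definition, $\Zz_{\alpha}=\bigcap_{j=0}^{n-1}\alpha^{-j}\MM_{\alpha}$. Therefore
\[
R\Zz_{\alpha}=\bigcap_{j=0}^{n-1}\alpha^{-j}R\MM_{\alpha}
=\{\xi\in\Qb^n:\ \xi R\MM_{\alpha}\subseteq R\MM_{\alpha}\}=R[\va].\qedhere
\]
\end{proof}

A $\Zz$-basis of $\Zz_{\alpha}$ is also an $R$-basis of $R[\va]$. So by Vandermonde's formula, the discriminant of $\Zz_{\alpha}$ satisfies
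\begin{equation}\label{eq2.1}
D(\Zz_{\alpha})R=\prod_{j\neq k}(a_j-a_k)\cdot R.
\end{equation}

The next lemma is known, see \cite[Lemma 2.6]{E23} and \cite[Lemma 6.4]{BEG13}. We deduce it from Lemma \ref{lem2.1}.

\begin{lemma}\label{lem2.2}
Suppose that $\Zz_{\alpha}=\Zz_{\beta}$ and $\beta=C\alpha$ with $C\in\GL_2(\Qq)$. Then $\alpha,\beta$ are $\GL_2(\Zz)$-equivalent.
\end{lemma}

\begin{proof}
Scale $C$ so that its entries are integers with greatest common divisor $1$, and assume that $\det C\neq\pm1$. Choose $R$ with $\det C\in\fm$. Then $C$ has rank $1$ modulo $\fm$. Lemma \ref{lem2.1}, applied to $\alpha$ and $\beta$, gives $\va,\vb$ with $R[\va]=R[\vb]$. These arise from $\alpha,\beta$ by matrices in $\GL_2(R)$. Hence
\[
\vb(r\va+s)-(p\va+q)=0
\]
for a matrix $\big(\begin{smallmatrix}p&q\\ r&s\end{smallmatrix}\big)$ over $R$ that again has rank $1$ modulo $\fm$. In the $n$-dimensional algebra $R[\va]/\fm R[\va]$, this relation therefore factors as $f(\va)g(\vb)=0$, where $f,g$ are non-zero polynomials over $R/\fm$ of degree $\leq 1$.

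Multiplication by $f(\va)$ is injective on the span of $1,\va\kdots\va^{n-2}$, so its kernel has dimension at most $1$. The same holds for $g(\vb)$. The composite of these two maps is zero, which forces $n\leq 2$, a contradiction.
\end{proof}

For distinct $i,j,k,l\in\{1\kdots n\}$ we put
\[
\cross_{ijkl}(\alpha):=
\frac{(\alpha^{(i)}-\alpha^{(j)})(\alpha^{(k)}-\alpha^{(l)})}
{(\alpha^{(i)}-\alpha^{(k)})(\alpha^{(j)}-\alpha^{(l)})},
\qquad
\ve_{ijkl}(\alpha,\beta):=\frac{\cross_{ijkl}(\beta)}{\cross_{ijkl}(\alpha)},
\]
and we abbreviate $\ve_{ijkl}(\alpha,\beta)$ to $\ve_{ijkl}$. The cross ratio of four points is invariant under fractional linear transformations, and together with the first three points it determines the fourth. As in \cite{E23}, a pair $(\alpha,\beta)$ is called \emph{special} if $\Zz_{\alpha}=\Zz_{\beta}$ while $\alpha,\beta$ are not $\GL_2(\Zz)$-equivalent.

\begin{proposition}\label{prop2.3}
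Let $(\alpha,\beta)$ be a special pair.
\\[0.1cm]
(i) For any three distinct indices $i,j,k$, there is a fourth index $l$ with $\ve_{ijkl}\neq 1$.
\\[0.1cm]
(ii) Every $\ve_{ijkl}$ lies in $\OO_L^*$.
\\[0.1cm]
(iii) In $\OO_L$, the discriminant $D(\Zz_{\alpha})$ divides
\begin{equation}\label{eq2.2}
N(\alpha,\beta):=\prod_{(i,j,k,l):\ \ve_{ijkl}\neq 1}(\ve_{ijkl}-1).
\end{equation}
\end{proposition}

Parts (i) and (ii) are essentially in \cite[Section 2]{E23}, and our proof of (ii) follows that of the monogenic case \cite[Lemma 6.1]{BEG13}. The new point is (iii). It was suggested by Wood's correspondence between binary quartic forms and monogenic cubic resolvent rings \cite{W12}, which we do not use.

\begin{proof}
(i) Take $C\in\GL_2(\Qb)$ mapping $\alpha^{(i)},\alpha^{(j)},\alpha^{(k)}$ to $\beta^{(i)},\beta^{(j)},\beta^{(k)}$. If $\ve_{ijkl}=1$ for every fourth index $l$, then $C\alpha^{(l)}=\beta^{(l)}$ for all $l$. So $1,\alpha,\beta,\alpha\beta$ are linearly dependent in $\Qb^n=\Qb\otimes_{\Qq}K$, and hence over $\Qq$. As $\alpha,\beta$ are irrational, this means that $\beta=C'\alpha$ with $C'\in\GL_2(\Qq)$. By Lemma \ref{lem2.2}, the pair is then not special.

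(ii) Fix $R$, and take $\va,\vb$ from Lemma \ref{lem2.1}, so that $R[\va]=R[\vb]$. Write $\vb=P(\va)$ with $P\in R[X]$, and let $Q\in R[X,Y]$ be the polynomial $(P(X)-P(Y))/(X-Y)$. Then
\[
u_{ij}:=\frac{b_i-b_j}{a_i-a_j}=Q(a_i,a_j)\in R\qquad(i\neq j).
\]
Interchanging $\va$ and $\vb$ shows that $u_{ij}\in R^*$. By the invariance of cross ratios,
\begin{equation}\label{eq2.3}
\ve_{ijkl}=\frac{u_{ij}u_{kl}}{u_{ik}u_{jl}}\in R^*.
\end{equation}
This holds for every $R$, which proves (ii).

(iii) Since $Q$ has coefficients in $R$, we have $u_{ij}\equiv u_{ik}$ and $u_{kl}\equiv u_{jl}$ modulo $(a_j-a_k)R$. So \eqref{eq2.3} gives
\begin{equation}\label{eq2.4}
\ve_{ijkl}\equiv 1\pmod{(a_j-a_k)R}.
\end{equation}
By (i), every ordered pair $(j,k)$ with $j\neq k$ is the middle pair of a quadruple occurring in \eqref{eq2.2}. Hence $\prod_{j\neq k}(a_j-a_k)$ divides $N(\alpha,\beta)$ in $R$. By \eqref{eq2.1} so does $D(\Zz_{\alpha})$, and again $R$ is arbitrary.
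\end{proof}

\section{Application of unit equations}\label{section3}

We keep the notation of Section \ref{section2}. All finite sets in this section depend on $K$ only. Our goal is the following.

\begin{proposition}\label{prop3.1}
(i) Let $n=4$. There is a finite set that contains all $\ve_{ijkl}(\alpha,\beta)$ whenever $(\alpha,\beta)$, $(\alpha,\gamma)$ and $(\beta,\gamma)$ are special pairs.
\\[0.1cm]
(ii) Let $n\geq 5$ and let $\Gal(L/\Qq)$ be $5$-transitive. There is a finite set that contains all $\ve_{ijkl}(\alpha,\beta)$ whenever $(\alpha,\beta)$ is a special pair.
\end{proposition}

We use the theorem of Evertse \cite{E84} and van der Poorten and Schlickewei \cite{PS91}; see also \cite[Theorem 1.1]{ESS02}. It states that if $\Gamma$ is a finitely generated subgroup of $L^*$ and $c_1\kdots c_r\in L^*$, then $c_1z_1+\cdots+c_rz_r=1$ has only finitely many solutions $z_1\kdots z_r\in\Gamma$ for which no non-empty subsum on the left vanishes. We take $\Gamma=\OO_L^*$, and put the theorem in homogeneous form.

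\begin{lemma}\label{lem3.2}
Given $c_1\kdots c_r\in L^*$, there is a finite set $\EE\subset L^*$ with the following property. If $c_1z_1+\cdots+c_rz_r=0$ with $z_1\kdots z_r\in\OO_L^*$, then the terms can be divided into blocks such that each block has sum $0$, and $z_i/z_j\in\EE$ whenever the $i$-th and $j$-th terms are in the same block. Each block has at least two terms.
\end{lemma}

\begin{proof}
Split the sum into minimal vanishing subsums. Divide such a subsum by any one of its terms, and apply the theorem just stated.
\end{proof}

\begin{proof}[Proof of part (i) of Proposition \ref{prop3.1}]
As in \cite{EGST88}, we start from a vanishing determinant of order $3$. For $\xi=\alpha,\beta,\gamma$, form the row with entries
\begin{gather*}
(\xi^{(1)}-\xi^{(2)})(\xi^{(3)}-\xi^{(4)}),\qquad
(\xi^{(1)}-\xi^{(3)})(\xi^{(4)}-\xi^{(2)}),\\
(\xi^{(1)}-\xi^{(4)})(\xi^{(2)}-\xi^{(3)}).
\end{gather*}
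These entries have sum $0$, and the quotients of two of them are precisely the numbers $-\cross_{ijkl}(\xi)$. So the matrix with these three rows is singular. In the expansion of its determinant, let $x_1,x_2,x_3$ be the products belonging to the even permutations, and $y_1,y_2,y_3$ those belonging to the odd ones. Then
\begin{equation}\label{eq3.1}
x_1+x_2+x_3-y_1-y_2-y_3=0,\qquad x_1x_2x_3=y_1y_2y_3,
\end{equation}
since both sides of the second identity are the product of all nine entries.

An even and an odd permutation of three objects differ by a transposition. Hence each $x_r/y_s$ is a number $\ve_{ijkl}$ for one of our three special pairs, and each $\ve_{ijkl}(\alpha,\beta)$ has the form $(x_r/y_s)^{\pm1}$. By Proposition \ref{prop2.3}, $x_r/y_s$ is a unit. It is different from $1$, because for $n=4$ the indices $i,j,k$ determine $l$.

Apply Lemma \ref{lem3.2} to the first identity in \eqref{eq3.1}, divided by $y_1$. No block has the form $\{x_r,y_s\}$. Since the three terms $x_r$ cannot be paired off among themselves, there cannot be three blocks. If there is one block, all $x_r/y_s$ lie in $\EE$ and we are done.

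If there are two blocks, choose one of size $2$ or $3$. Let $h$ be the number of $x$'s minus the number of $y$'s in it. Then $h$ is $\pm2$ or odd, so $0<|h|\leq 3$. Take one of the six products, $z$, from this block and one, $z'$, from the other. By \eqref{eq3.1},
\[
1=\frac{x_1x_2x_3}{y_1y_2y_3}=\Big(\frac{z}{z'}\Big)^{h}w,
\]
where $w$ is a product of six elements of $\EE\cup\EE^{-1}$. So $z/z'$ lies in a finite set, and therefore so do all $x_r/y_s$.
\end{proof}

For part (ii) we borrow two familiar devices. We read a polynomial relation as a unit equation in its monomials, as Laurent \cite{La84} does. The operator in \eqref{eq3.3} below is the column antisymmetrizer used to prove that the Specht module of shape $(n-2,2)$ is irreducible \cite[\S4]{J78}. No representation theory is needed, however.

\begin{proof}[Proof of part (ii) of Proposition \ref{prop3.1}]
We work with the indices $1\kdots 5$. Label the standard basis vectors $[ij]=[ji]$ of $\Zz^{10}$ by the pairs of distinct indices. For $\mm=\sum_{i<j}m_{ij}[ij]$ put
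\[
\vv^{\mm}:=\prod_{i<j}\Big(\frac{\beta^{(i)}-\beta^{(j)}}{\alpha^{(i)}-\alpha^{(j)}}\Big)^{m_{ij}}.
\]
Then $\ve_{ijkl}=\vv^{\ee_{ijkl}}$, where $\ee_{ijkl}:=[ij]+[kl]-[ik]-[jl]$. The five vectors
\begin{equation}\label{eq3.2}
\ee_{1234},\quad\ee_{1243},\quad\ee_{1235},\quad\ee_{1253},\quad\ee_{1245}
\end{equation}
are linearly independent, because each involves a basis vector that is absent from its predecessors, namely $[24]$, $[14]$, $[25]$, $[15]$, $[45]$, respectively.
\\[0.2cm]
{\bf Step 1.} \emph{Some non-trivial monomial $\vv^{\mm}$ lies in a finite set.}
\\[0.1cm]
Let $X_1\kdots X_5,Y_1\kdots Y_5$ be indeterminates. A fractional linear transformation moves $X_1,X_2,X_3$ to $0,1,2$. So all cross ratios of the $X_i$ lie in the field generated over $\Qq$ by two elements, the images of $X_4$ and $X_5$. The same applies to the $Y_i$. Thus the quotients $\cross_{ijkl}(Y)/\cross_{ijkl}(X)$ lie in a field of transcendence degree at most $4$, and any five of them are algebraically dependent over $\Qq$. Substituting $X_i=\alpha^{(i)}$, $Y_i=\beta^{(i)}$, we obtain
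\[
\Phi(\ve_{1234},\ve_{1243},\ve_{1235},\ve_{1253},\ve_{1245})=0
\]
with a non-zero polynomial $\Phi$ over $\Qq$ that does not depend on $\alpha,\beta$.

The monomials in this relation are units, by Proposition \ref{prop2.3}(ii). So by Lemma \ref{lem3.2}, the quotient $\theta$ of two of them lies in a finite set $\EE$. We have $\theta=\vv^{\mm}$, where $\mm$ is a non-trivial integral combination of the vectors \eqref{eq3.2}. Thus $\mm\neq\mathbf{0}$, and $\mm$ lies in a finite set determined by $\Phi$.
\\[0.2cm]
{\bf Step 2.} \emph{All $\ve_{ijkl}$ lie in a finite set.}
\\[0.1cm]
A non-zero vector in the span of \eqref{eq3.2} cannot be orthogonal to all five of these vectors. So the standard inner product $h:=\mm\cdot\ee_{ijkl}$ is non-zero for one of them. Let $\sigma,\tau$ be the commuting transpositions $(i\ l)$, $(j\ k)$, acting on $\Zz^{10}$ through the indices. The operator $(1-\sigma)(1-\tau)$ maps $[ij]$ and $[kl]$ to $\ee_{ijkl}$, and $[ik]$ and $[jl]$ to $-\ee_{ijkl}$. It annihilates the other six basis vectors, since each of them is fixed by $\sigma$ or by $\tau$. Hence
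\begin{equation}\label{eq3.3}
(1-\sigma)(1-\tau)\mm=h\,\ee_{ijkl}.
\end{equation}
By $5$-transitivity, there are elements of $\Gal(L/\Qq)$ that permute the first five embeddings as $\sigma$ and $\tau$ do. Denoting them by the same letters, we get from \eqref{eq3.3}
\[
\ve_{ijkl}^{\,h}=\frac{\theta\cdot\sigma\tau(\theta)}{\sigma(\theta)\cdot\tau(\theta)}.
\]
There are finitely many possibilities for $h\neq0$ and for the right-hand side, hence for this $\ve_{ijkl}$. The numbers belonging to the other quadruples from $\{1\kdots n\}$ are its conjugates, so they too lie in a finite set.
\end{proof}

\section{Proof of Theorem \ref{thm1.1}}\label{section4}

Let $\OO$ be an order of $K$ with at least three rational monogenizations in case (i), or at least two in case (ii). Let $\alpha,\beta$ represent two of them. By Proposition \ref{prop3.1}, the non-zero algebraic integer $N(\alpha,\beta)$ lies in a finite set depending only on $K$. By Proposition \ref{prop2.3}(iii), it is divisible by
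\[
D(\OO)=[\OO_K:\OO]^2D(\OO_K).
\]
Taking norms, we see that $[\OO_K:\OO]$ is bounded in terms of $K$. The group $\OO_K\cong\Zz^n$ has finitely many subgroups of any given index, and the theorem follows.\qed

\section{A generalization over the $S$-integers}\label{section5}

Let $\vk$ be a number field, $S$ a finite set of its finite primes, and $A$ its ring of $S$-integers. Let $K/\vk$ be an extension of degree $n$ with normal closure $L$, and write $A_K,A_L$ for the integral closures of $A$ in $K,L$. If $K=\vk(\alpha)$, define $A_{\alpha}$ like $\Zz_{\alpha}$, with $A$ in place of $\Zz$. Following \cite[Section 6]{E23}, we call $\alpha,\beta$ \emph{equivalent} if $\beta=C\alpha$ for a matrix $C$ that lies in $\vk^*\GL_2(A_{\fp})$ for every maximal ideal $\fp$ of $A$, where $A_{\fp}$ is the localization. The rational monogenizations of an $A$-order $\OO$ are the equivalence classes of solutions of $A_{\alpha}=\OO$. For $5$-transitive groups in part (ii), the next result is \cite[Theorem 6.5]{E23}.

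\begin{theorem}\label{thm5.1}
(i) If $n=4$, then all but finitely many $A$-orders of $K$ have at most two rational monogenizations.
\\[0.1cm]
(ii) If $n\geq 5$ and $G:=\Gal(L/\vk)$ is $4$-transitive, then all but finitely many $A$-orders of $K$ have at most one rational monogenization.
\end{theorem}

\begin{proof}
{\bf Step 1.} \emph{Part (i), and part (ii) for $5$-transitive $G$.}
\\[0.1cm]
In Sections \ref{section2}--\ref{section4}, replace $\Zz,\Qq,\OO_K,\OO_L$ by $A,\vk,A_K,A_L$, use the above notion of equivalence, and admit only valuation rings $R\supseteq A$. These are flat over the Dedekind domain $A$, and their intersection is the integral closure of $A$ in $\Qb$. The group $A_L^*$ is finitely generated. Three points need a comment.

In Lemma \ref{lem2.2} we treat one $\fp$ at a time. Scale $C$ so that its entries generate the unit ideal of $A_{\fp}$, and take $R$ with $\fm\cap A=\fp$. The proof shows that $\det C\notin\fm$, that is, $C\in\GL_2(A_{\fp})$.

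Next, $D(\OO)$ now denotes the ideal of $A$ generated by the discriminants of all $n$-tuples from $\OO$. As $R$ is local, one of these tuples is a basis of $R\OO$. So \eqref{eq2.1} remains valid.

Finally, in Section \ref{section4} we have $D(\OO)=\fa^2D(A_K)$, where $\fa$ is the index ideal of $\OO$ in $A_K$, and we obtain finitely many possibilities for $\fa$. Each of them allows finitely many $\OO$, since $\fa A_K\subseteq\OO\subseteq A_K$ and $A_K/\fa A_K$ is finite.
\\[0.2cm]
{\bf Step 2.} \emph{Part (ii) for $4$-transitive $G$.}
\\[0.1cm]
We used $5$-transitivity only to realize the transpositions in \eqref{eq3.3} by automorphisms. Regard $\mm$ as an element of the $\Qq$-vector space $W$ with basis $[ij]$ $(1\leq i<j\leq n)$, and $G$ as a subgroup of $S_n$. For $\ww\in W$, the mean of $(\rho\mm\cdot\ww)^2$ over $\rho\in G$ equals its mean over $\rho\in S_n$. Indeed, each term of the expanded square depends only on the images under $\rho$ of at most four indices.

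So the orbits $G\mm$ and $S_n\mm$ have the same orthogonal complement in $W$, and hence the same span. By \eqref{eq3.3}, this span contains $\ee_{ijkl}$. For each of the finitely many $\mm$ we may therefore fix a relation $d\,\ee_{ijkl}=\sum_{\rho\in G}d_{\rho}\,\rho\mm$ with integers $d\neq0$ and $d_{\rho}$. Then $\ve_{ijkl}^{\,d}=\prod_{\rho\in G}\rho(\theta)^{d_{\rho}}$ lies in a finite set. By $4$-transitivity, the numbers belonging to the other quadruples are still conjugates of $\ve_{ijkl}$, and the proof ends as before.
\end{proof}

\end{document}
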